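\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\reduce}{\mathsf{reduce}}
\DeclareMathOperator{\core}{\mathsf{core}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CP}{\textsc{Cycle Packing}}

\title{Packing Cycles Without Erd\H{o}s-P\'osa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \CP{} we are given an undirected graph $G=(V,E)$ and an integer $k$, and we look for $k$ vertex-disjoint cycles. Lokshtanov, Mouawad, Saurabh and Zehavi solved this problem deterministically in time $2^{\OO(k\log^2k/\log\log k)}\cdot|V|$ and polynomial space. We give a short proof of their theorem that relies on no outside result, not even the Erd\H{o}s-P\'osa theorem. The main idea is to measure a cycle by the product of its degrees instead of its length. Greedily removing cycles that are light in this sense either produces $k$ disjoint cycles, or shows that the graph has so few cycle packings that all of them can be listed. The simpler proof also gives the better running time $2^{\OO(k\log k)}\cdot|V|$, which answers a question of the same authors.
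\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \CP{} consists of an undirected graph $G=(V,E)$ and an integer $k$, and a solution is a collection of $k$ vertex-disjoint cycles of $G$. The problem has long been known to be fixed-parameter tractable with respect to $k$. In particular, Bodlaender~\cite{Bod} solved it in time $2^{\OO(k^2)}\cdot|V|$.

The textbook approach~\cite{Book} starts from the theorem of Erd\H{o}s and P\'osa~\cite{EP}, by which a no-instance has a feedback vertex set of size $\OO(k\log k)$. Dynamic programming over a tree decomposition then takes time $2^{\OO(k\log^2k)}\cdot|V|$ and exponential space. Lokshtanov, Mouawad, Saurabh and Zehavi~\cite{LMSZ} were the first to do better. Their main theorem is a deterministic polynomial-space algorithm that finds a solution, if there is one, in time $2^{\OO(k\log^2k/\log\log k)}\cdot|V|$. They asked whether time $2^{\OO(k\log k)}\cdot|V|^{\OO(1)}$ is attainable.

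The proof in~\cite{LMSZ} has many parts. It uses a linear-time version of the Erd\H{o}s-P\'osa theorem, a shortest-cycle algorithm, the Moore bound for irregular graphs, a procedure that marks and contracts leaves, an enumeration of permutations, and a dynamic program combined with inclusion-exclusion. We are not aware of a later proof that is simpler or that gives a better bound.

\subsection{Related Work}

Krivelevich et al.~\cite{Kriv} studied the approximability of \CP, for which a logarithmic factor is achievable. Bodlaender et al.~\cite{BTY} showed that a polynomial kernel would imply $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, and Lokshtanov et al.~\cite{Lossy} designed approximate kernels. Agrawal et al.~\cite{Diverse} recently proved that the problem becomes W[1]-hard if all $k$ cycles must be shortest cycles.

For the parameter treewidth, Cygan et al.~\cite{Cut} excluded time $2^{o(\mathit{tw}\log\mathit{tw})}\cdot|V|^{\OO(1)}$ under the Exponential Time Hypothesis. Following reported refutations of that hypothesis, Molter~\cite{Molter} obtained the same bound, with effective little-$o$, from $\mathrm{FPT}\neq\mathrm{W}[1]$.

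\subsection{Our Contribution}

We prove the following statement, which contains the main theorem of~\cite{LMSZ}.

\begin{theorem}\label{thm:main}
Given $G=(V,E)$ and $k$, one can find $k$ vertex-disjoint cycles in $G$, or determine that they do not exist, deterministically in time $2^{\OO(k\log k)}\cdot|V|$ and polynomial space.
\end{theorem}

The proof has four steps.
\begin{itemize}
\item A graph of size $N$ and minimum degree at least $2$ has a \emph{light} cycle, one along which the product of the numbers $\deg(v)-1$ is at most $N^6$ (Lemma~\ref{lem:light}). We remove light cycles greedily (Lemma~\ref{lem:peel}).
\item Unless we come across a solution, we find a set $S$ of at most $6k$ vertices such that $G-S$ shrinks to $\OO(k^3)$ vertices once vertices of degree at most $2$ are eliminated (Lemma~\ref{lem:S}).
\item We guess how a solution passes through $S$. This leaves $k^{\OO(k)}$ instances of size $k^{\OO(1)}$ (Lemma~\ref{lem:guess}).
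\item A solution can meet a light cycle in only polynomially many ways, and parity determines the rest of it. Hence an instance of size $N$ can be solved in time $N^{\OO(k)}$ (Lemma~\ref{lem:enum}).
\end{itemize}

The last step is, to our knowledge, new, and it is what makes the others easy. The final algorithm of~\cite{LMSZ} is exponential in the number of vertices, so their instances must shrink to $\OO(k\log^{1.5}k)$ vertices. For us any polynomial in $k$ suffices.

Several ideas are borrowed. The plan of deleting short cycles of the reduced graph and then guessing the behaviour of a solution at the deleted vertices is that of~\cite{LMSZ}. Lemma~\ref{lem:light} is a weighted form of the classical Moore argument, and its weights are those of the non-backtracking random walk used by Alon, Hoory and Linial~\cite{AHL}. Lemma~\ref{lem:six} is, up to constants, due to Raman, Saurabh and Subramanian~\cite{RSS}. Keeping only a few candidates for each pair in Lemma~\ref{lem:route} adapts the marking argument of~\cite{Lossy,LMSZ}. Greedy cycle removal, and the recovery of an even subgraph from its edges outside a forest, are folklore. Everything we use is proved below.

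\section{Preliminaries}\label{sec:prelim}

Graphs may have loops and parallel edges. A loop adds $2$ to the degree of its vertex, and a loop or a pair of parallel edges counts as a cycle. As in~\cite{LMSZ}, the input graph is given by adjacency lists and its edges have multiplicity at most $2$; auxiliary graphs may have larger multiplicities. The \emph{size} of $G=(V,E)$ is $\|G\|=|V|+2|E|$, and \emph{linear time} means $\OO(\|G\|)$. A \emph{feedback vertex set} is a set of vertices meeting every cycle. Disjoint means vertex-disjoint, and logarithms are binary. Bounds are written for $k\ge2$; for $k=1$ the same algorithm takes time $\OO(|V|)$.

Let $X\subseteq V$. An \emph{$X$-link} is either a path with two distinct ends in $X$ and no other vertex in $X$, or a cycle with exactly one vertex in $X$, which then counts as both ends. The \emph{interior} of a link is its set of vertices outside $X$. If $X$ is a feedback vertex set, then it cuts every cycle into $X$-links.

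Given a set $\mathcal L$ of $X$-links with pairwise disjoint interiors, let $H(\mathcal L)$ be the graph on $X$ that has one edge for each link, joining its ends. The links form a subdivision of $H(\mathcal L)$ in $G$. Thus each cycle of $H(\mathcal L)$ \emph{lifts} to a cycle of $G$, and disjoint cycles have disjoint lifts.

The graph $\core(G)$ is obtained from $G$ by repeatedly deleting vertices of degree at most $1$. It contains every subgraph of $G$ of minimum degree at least $2$. Let $R$ consist of the vertices that have degree at least $3$ in $\core(G)$, together with one vertex from each component of $\core(G)$ that is a cycle.

\begin{obs}\label{obs:core}
The set $R$ is a feedback vertex set of $G$, and each component of $G-R$ meets at most one $R$-link.
\end{obs}

\begin{proof}
Every cycle, and every path with both ends in the core, lies in the core, since adding it to the core keeps all degrees at least $2$. In particular, all $R$-links lie in the core. By the choice of $R$, each component of $\core(G)-R$ is a path of vertices that have degree $2$ in the core, and so it meets exactly one $R$-link. No path of $G-R$ joins two of these components, as it would lie in $\core(G)-R$.
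\end{proof}

\begin{definition}
The \emph{reduced graph} of $G$ is $\reduce(G)=H(\mathcal L)$, where $\mathcal L$ is the set of all $R$-links.
\end{definition}

The reduced graph and its links can be computed in linear time, and every cycle of $G$ is the lift of one of its cycles. Its vertices have the same degrees as in the core. Hence, if it has no loop, all of its degrees are at least $3$.

\section{Removing Light Cycles}\label{sec:light}

\begin{lemma}\label{lem:light}
Given a nonempty graph $G$ of size at most $N$ and minimum degree at least $2$, one can find in linear time a cycle $C$ such that
\[\prod_{v\in V(C)}(\deg_G(v)-1)\le N^6.\]
\end{lemma}

\begin{proof}
Put $w(v)=\deg_G(v)-1$, so that $1\le w(v)\le N$. We grow a tree from an arbitrary root. For a tree vertex $v$, let $\pi(v)$ be the product of $w$ over the proper ancestors of $v$; at the root it is $1$. While some unscanned tree vertex $v$ has $\pi(v)\le N$, we \emph{scan} it, which means that we go through the edges at $v$ other than the edge to its parent. If such an edge leads to a new vertex, that vertex becomes a child of $v$. Otherwise the edge closes a cycle with the tree, and we stop and return this cycle. The process takes linear time.

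Every tree vertex has $\pi(v)\le N^2$, so the product of $w$ along a path from the root is at most $N^3$. The vertices of the returned cycle lie on two such paths, which gives the bound.

Suppose that no cycle is returned. Each scanned vertex $v$ then gets at least $w(v)$ children $u$, and each of them has $\pi(u)=\pi(v)w(v)$. Thus the sum of $1/\pi$ over the unscanned tree vertices, initially $1$, never decreases. At the end each of its terms is smaller than $1/N$. So there are more than $N$ vertices, a contradiction.
\end{proof}

To \emph{peel} a graph $G$ of size $N$, set $G_1=\core(G)$. For $i=1,2,\ldots$, as long as $G_i$ is nonempty, let $C_i$ be the cycle that Lemma~\ref{lem:light} finds in $G_i$, and set $G_{i+1}=\core(G_i-V(C_i))$. The cycles $C_i$ are disjoint, and we stop as soon as there are $k$ of them. Peeling takes time $\OO(kN)$.

If peeling ends with only $t<k$ cycles, choose an edge $e_i$ on each $C_i$. Let $D_i$ consist of $e_i$ and all edges of $G_i$ that are incident to $V(C_i)$ but do not lie on $C_i$. Put $D=D_1\cup\dots\cup D_t$.

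\begin{lemma}\label{lem:peel}
If peeling ends with fewer than $k$ cycles, then $G-D$ is a forest. In this case we also obtain a feedback vertex set of size at most $k(1+6\log N)$.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of $G$. It lies in $G_1$, and $G_{t+1}$ is empty, so there is a last $i\le t$ with $C\subseteq G_i$. Then $C$ meets $C_i$, as otherwise it would lie in $G_{i+1}$. If $C=C_i$, it contains $e_i$. If not, follow $C$ from a common vertex; the first edge that is not on $C_i$ belongs to $D_i$. Hence $G-D$ is a forest.

From each $C_i$ take one end of $e_i$ and all vertices of degree at least $3$ in $G_i$. Each of the latter contributes a factor of at least $2$ to the product in Lemma~\ref{lem:light}, so there are at most $6\log N$ of them. The chosen vertices cover all edges of $D$, and therefore meet all cycles.
\end{proof}

\section{Bounding the Reduced Graph}\label{sec:bound}

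The first lemma of this section is essentially that of Raman et al.~\cite{RSS}.

\begin{lemma}\label{lem:six}
Given a reduced graph $H$ and a feedback vertex set $F$ of $H$, one can in linear time either find a cycle of $H$ with at most six vertices, or conclude that $H$ is simple and has at most $2|F|^2$ vertices.
\end{lemma}

\begin{proof}
Loops and parallel edges are short cycles, so assume that $H$ is simple. All its degrees are then at least $3$. Let $T$ be the forest $H-F$. Let $a$ count the vertices of $T$-degree at most $1$, and let $b$ count the edges of $T$ whose ends both have $T$-degree at most $2$. Each of these vertices has two neighbors in $F$, and each end of each of these edges has one. We can therefore list $a+b$ distinct $F$-links with at most three edges each. If one of them is a cycle, or two of them have the same ends (which radix sort detects), we obtain a cycle with at most six vertices.

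Otherwise $a+b\le\binom{|F|}{2}$. Summing over the vertices of $T$-degree at least $3$, we have $\sum\deg_T(v)\le3\sum(\deg_T(v)-2)\le3a$, because $T$ is a forest. So $T$ has at most $3a+b$ edges. It also has at most $a$ components, whence $|V(H)|\le|F|+4a+b\le2|F|^2$.
\end{proof}

\begin{lemma}\label{lem:S}
There is a constant $c$ for which the following holds. Given $G$ and $k$, one can find in time $\OO(k^2\|G\|)$ either $k$ disjoint cycles, or a set $S$ of at most $6k$ vertices such that $\reduce(G-S)$ is simple and has at most $ck^3$ vertices.
\end{lemma}

\begin{proof}
Start with $S=\emptyset$ and repeat the following round. Compute $H=\reduce(G-S)$, and return $S$ if $H$ is empty. Peel $H$. If this gives $k$ disjoint cycles, return their lifts. Otherwise apply Lemma~\ref{lem:six} with the feedback vertex set of Lemma~\ref{lem:peel}. If it finds a cycle of $H$, add the at most six vertices of that cycle to $S$; if not, return $S$.

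Let $C$ be the cycle of $H$ found in some round. Every cycle of $G-S-V(C)$ is the lift of a cycle of $H-V(C)$, and so it is disjoint from the lift of $C$. Thus different rounds give disjoint cycles of $G$, and we can stop after $k$ rounds.

Suppose that $S$ is returned when $H$ has $h\ge1$ vertices. Then $H$ is simple, so $\|H\|\le h^2$, and Lemmata~\ref{lem:peel} and~\ref{lem:six} give
\[h\le2k^2(1+12\log h)^2=\OO(k^2h^{1/3}).\]
It follows that $h=\OO(k^3)$.
\end{proof}

\section{Guessing Links}\label{sec:guess}

We will guess only the ends of the links by which a solution leaves $S$. The next lemma then supplies the links themselves. Let $(x_1,y_1),\ldots,(x_p,y_p)$ be pairs of vertices of $X$, where vertices and pairs may repeat. A \emph{routing} of these pairs is a sequence of $X$-links $L_1,\ldots,L_p$ with nonempty, pairwise disjoint interiors, such that $L_i$ has ends $x_i$ and $y_i$.

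\begin{lemma}\label{lem:route}
Given a graph $G$, a feedback vertex set $X$ and $p$ pairs of vertices of $X$, one can find a routing, if there is one, in time $(p+1)^{\OO(p)}\cdot\|G\|$ and polynomial space.
\end{lemma}

\begin{proof}
There is nothing to do if $p=0$. Otherwise root each tree of $G-X$. A \emph{branch} consists of a vertex of $G-X$ and all its descendants. It \emph{serves} $i$ if two distinct edges join it to $x_i$ and to $y_i$, respectively. Equivalently, it contains the nonempty interior of a link with these ends. The inclusion-minimal branches serving $i$ are pairwise disjoint, and we find them in linear time by counting edges to $x_i$ and $y_i$ bottom-up. Let $\mathcal M_i$ consist of $2p$ of them, or of all of them if there are fewer.

For every $i$ and every $B\in\mathcal M_i$, we route the $i$th pair through $B$ and recurse on $G-B$ with the other pairs. The search tree has depth at most $p$, and each node has at most $2p^2$ children and costs $\OO(p\|G\|)$ time. This gives the stated bounds.

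It remains to show that if a routing $L_1,\ldots,L_p$ exists, then for some $i$, some $B\in\mathcal M_i$ avoids every $L_j$ with $j\ne i$. The \emph{top} of a link is the vertex of its interior that is nearest to the root. Choose $i$ so that the top $v$ of $L_i$ is as deep as possible. The branch at $v$ serves $i$. No other link meets this branch, since its interior would avoid $v$ and hence lie strictly below $v$. So if $\mathcal M_i$ contains all minimal branches serving $i$, we take one inside the branch at $v$.

Otherwise $|\mathcal M_i|=2p$. At most one edge of $G-X$ leaves a branch, so a path of $G-X$ that meets a branch has an end in it. The other $p-1$ links therefore meet at most $2p-2$ members of $\mathcal M_i$, and we take any remaining member.
\end{proof}

\begin{lemma}\label{lem:guess}
Let $(G,k)$ be an input instance for which Lemma~\ref{lem:S} returns a set $S$. In time $k^{\OO(k)}\cdot\|G\|$ and polynomial space one can list $k^{\OO(k)}$ graphs of size $k^{\OO(1)}$, each together with a subdivision of it in $G$, such that if $G$ has $k$ disjoint cycles, then so does one of the listed graphs.
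\end{lemma}

\begin{proof}
Let $R$ be the vertex set of $\reduce(G-S)$. Then $X=S\cup R$ is a feedback vertex set of $G$ of size $\OO(k^3)$. Call an $X$-link \emph{fixed} if it avoids $S$ or has empty interior, and \emph{free} otherwise. A fixed link is an $R$-link of $G-S$ or an edge of $G[X]$. As $\reduce(G-S)$ is simple and multiplicities in $G$ are at most $2$, there are $\OO(|X|^2)$ fixed links. By Observation~\ref{obs:core} applied to $G-S$, each component of $G-X$ meets at most one of them.

We try every set $\mathcal Q$ of at most $12k$ fixed links, together with every list of at most $12k$ pairs of vertices of $X$. There are $k^{\OO(k)}$ such choices. Let $\mathcal K$ be the set of fixed links outside $\mathcal Q$. We delete their interiors from $G$ and apply Lemma~\ref{lem:route} to the chosen pairs. If it finds a routing $\mathcal L$, then the links of $\mathcal K\cup\mathcal L$ have disjoint interiors, and we list $H(\mathcal K\cup\mathcal L)$.

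Suppose that $G$ has a solution, and cut its cycles into $X$-links. Every free link has an end in $S$, so the solution has at most $2|S|\le12k$ free links. The interior of each lies in one component of $G-X$, and hence meets at most one fixed link. Consider the choice in which $\mathcal Q$ consists of the fixed links met by these interiors, and the pairs are the ends of these free links. The free links of the solution form a routing that avoids the interiors of the links in $\mathcal K$, so some routing $\mathcal L$ is found. The fixed links of the solution all belong to $\mathcal K$, because distinct links of the solution have disjoint interiors. Thus each link of the solution is represented by its own edge of $H(\mathcal K\cup\mathcal L)$ with the same ends, and these edges form $k$ disjoint cycles.
\end{proof}

\section{Enumerating Packings}\label{sec:enum}

To solve the small instances we peel once more, this time using the full strength of Lemma~\ref{lem:light}.

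\begin{lemma}\label{lem:enum}
Given a graph $G$ of size $N$ and an integer $k$, one can find $k$ disjoint cycles, if they exist, in time $N^{\OO(k)}$ and polynomial space.
\end{lemma}

\begin{proof}
Peel $G$. We may assume that this yields only $t<k$ cycles, so that $G-D$ is a forest by Lemma~\ref{lem:peel}. Let $Z$ be the edge set of an unknown solution. Every vertex has degree $0$ or $2$ in $Z$.

We first guess $Z\cap D_i$ for each $i\le t$. A vertex $v$ of $C_i$ is incident to at most $\deg_{G_i}(v)-2$ edges of $G_i$ that are not on $C_i$, and $Z$ contains at most two of them. We specify these by choosing, twice, either one such edge or nothing. Together with the decision whether $e_i\in Z$, this gives at most
\[2\prod_{v\in V(C_i)}(\deg_{G_i}(v)-1)^2\le2N^{12}\]
possibilities. Hence there are at most $(2N^{12})^k$ candidates for $Z\cap D$, and we go through them one at a time.

The set $Z\cap D$ determines $Z$. Indeed, the undecided edges form a forest. While one remains, some vertex is incident to exactly one of them, and that edge is decided by the requirement that this vertex have even degree in $Z$. We complete each candidate in this way and test whether the result is a union of $k$ disjoint cycles. This takes polynomial time per candidate.
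\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k\le|V|$, since otherwise there is no solution. As in~\cite{LMSZ}, we first bound the number of edges. By Lemma~\ref{lem:S} and Observation~\ref{obs:core}, a no-instance has a feedback vertex set of size at most $q=\lceil c+6\rceil k^3$, and therefore fewer than $(2q+1)|V|$ edges. We read the adjacency lists until we have seen $(2q+1)|V|$ edges, and ignore any others. If an edge is ignored, then the subgraph that we have read is already a yes-instance. So we may assume that $\|G\|=\OO(k^3|V|)$.

Run Lemma~\ref{lem:S}. Unless it finds a solution, apply Lemma~\ref{lem:enum} to the graphs of Lemma~\ref{lem:guess} as they are listed. If one of them has $k$ disjoint cycles, output their lifts. Otherwise, by Lemma~\ref{lem:guess}, there is no solution. All steps are deterministic and use polynomial space, and the total time is
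\[k^{\OO(k)}\cdot\Bigl(\|G\|+\bigl(k^{\OO(1)}\bigr)^{\OO(k)}\Bigr)=2^{\OO(k\log k)}\cdot|V|.\qedhere\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have solved \CP{} in time $2^{\OO(k\log k)}\cdot|V|$ and polynomial space by elementary means. The fact behind the algorithm is the count in Lemma~\ref{lem:enum}, which applies to any collection of disjoint cycles: a graph of size $N$ without $k$ disjoint cycles has only $N^{\OO(k)}$ such collections.

We do not know whether time $2^{o(k\log k)}\cdot|V|^{\OO(1)}$ is possible. Listing all packings cannot achieve it, since the complete graph on $3k-1$ vertices has no $k$ disjoint cycles and yet contains $2^{\Omega(k\log k)}$ cycles.

\end{document}
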